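# A short proof that weak\*-closable multipliers are local Schur multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shulman, Todorov and Turowska proved that a measurable function is a weak\*-closable multiplier if and only if it is a quotient $t/s$ of local Schur multipliers with $s\ne0$ marginally almost everywhere. We give a short, self-contained proof that uses neither operator synthesis nor the Grothendieck–Peller theorem. It also shows that one can always take $s=1$, which answers the main question left open in their paper.

## 1. The theorem

Let $(X,\mu)$ and $(Y,\nu)$ be standard $\sigma$-finite measure spaces. Let $\mathcal B$ be the space of bounded operators $L^2(X)\to L^2(Y)$. For $k\in L^2(X\times Y)$ put
$$(I_k\xi)(y)=\int k(x,y)\xi(x)\,d\mu(x),\qquad \|k\|_{\rm op}=\|I_k\|.$$
A set is *marginally null* if it lies in $(X_0\times Y)\cup(X\times Y_0)$ for some null sets $X_0,Y_0$. A *rectangle* is a product of measurable sets.

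Let $\varphi:X\times Y\to\mathbb C$ be measurable. Following [4], we call $\varphi$

- a *Schur multiplier on a rectangle* $R$ if it is essentially bounded on $R$ and there is a constant $C$ such that $\|\varphi k\|_{\rm op}\le C\|k\|_{\rm op}$ for all $k\in L^2$ vanishing off $R$;
- a *local Schur multiplier* if it is a Schur multiplier on each of countably many rectangles that cover $X\times Y$ up to a marginally null set;
- *w\*-closable* if the weak\* closure in $\mathcal B\oplus\mathcal B$ of the graph
$$G_\varphi=\{(I_k,I_{\varphi k}): k,\ \varphi k\in L^2(X\times Y)\}$$
contains no pair $(0,T)$ with $T\neq0$.

For $u,v\in\ell^2$ write $u\cdot v=\sum_j u^{(j)}v^{(j)}$, and write $|u|$ for the norm. Let $\mathcal V$ be the set of functions
$$(a\cdot b)(x,y)=a(x)\cdot b(y),$$
where $a:X\to\ell^2$ and $b:Y\to\ell^2$ are measurable and not necessarily bounded. These functions are defined at every point; Remark 1 compares this with the convention of [4].

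**Theorem.** *For a measurable function $\varphi$ on $X\times Y$ the following are equivalent.*

*(i) $\varphi$ is w\*-closable.*

*(ii) $\varphi$ equals a function in $\mathcal V$ almost everywhere.*

*(iii) $\varphi=t/s$ almost everywhere, where $s,t\in\mathcal V$ and the zero set of $s$ is marginally null.*

*(iv) $\varphi$ is a local Schur multiplier.*

### What was known

The equivalence (i)⇔(iii) is the main theorem of Shulman, Todorov and Turowska [4, Theorem 4.4]. The equivalence (ii)⇔(iv), which they use to prove it, is [4, Theorem 3.6].

Their proof first represents $\varphi$ as a quotient on each of countably many rectangles. That step, and its converse, rest on a density criterion for bimodules of trace-class operators, derived from the theory of operator synthesis [1, 6] and from the $\omega$-continuity of trace-class kernels [2, Theorem 6.5]. The local quotients are then glued together. This uses a covering lemma [2, Lemma 3.4], Peller's measurable version of Grothendieck's factorisation theorem [3], and a weighted block construction [4, Lemma 3.5].

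Whether (i) implies (iv) is Problem 1 of [4], which the authors call the most important question they left unanswered. They proved it for functions $f(x-y)$ on second countable locally compact abelian groups [4, Theorem 7.8]. The two classes were studied further in [5], where w\*-closable multipliers are renamed weak\*\* closable, and local Schur multipliers also in [7]. I know of no other proof of the main theorem of [4] and of no earlier solution of Problem 1.

### What is new

We prove the cycle (i)⇒(ii)⇒(iii)⇒(iv)⇒(i) directly. This gives both theorems of [4] and solves Problem 1 affirmatively.

The main new step is formula (4) below. It factorises $\varphi$ on the whole of $X\times Y$ at once, so nothing has to be glued. None of the results listed above is used. Beyond basic integration theory, we need only the Hahn–Banach theorem, the duality and Schmidt expansion of trace-class operators, and inner regularity of measures.

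## 2. Preliminaries

We may assume that $\mu$ and $\nu$ are Borel probability measures on Polish spaces. Indeed, choose strictly positive probability densities $p$ and $q$. The natural unitaries $L^2(\mu)\to L^2(p\mu)$ and $L^2(\nu)\to L^2(q\nu)$ divide each kernel by $\sqrt{p(x)q(y)}$. This operation commutes with multiplication by $\varphi$, so conditions (i)–(iv) are unchanged.

Let $\Gamma\subseteq L^2(X\times Y)$ be the space of kernels of trace-class operators, with the trace norm $\|\cdot\|_\Gamma$. It contains the constant function $1$. It is the dual of the space of compact operators and the predual of $\mathcal B$, with $\langle I_k,h\rangle=\iint kh$. By the Schmidt expansion, every $h\in\Gamma$ can be written as
$$h=a\cdot b\ \text{ a.e.},\qquad \int|a|^2d\mu=\int|b|^2d\nu=\|h\|_\Gamma. \tag{1}$$

We also use Schur's classical estimate. If $|a|\le M$ on $A$, $|b|\le N$ on $B$, and $k\in L^2$ vanishes off $A\times B$, then
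$$\|(a\cdot b)k\|_{\rm op}\le MN\|k\|_{\rm op}. \tag{2}$$
Indeed, for unit vectors $\xi\in L^2(A)$ and $\eta\in L^2(B)$, the Cauchy–Schwarz inequality gives
$$\Big|\iint (a\cdot b)\,k\,\xi(x)\eta(y)\Big|\le\|k\|_{\rm op}\sum_j\|a^{(j)}\xi\|_2\,\|b^{(j)}\eta\|_2\le MN\|k\|_{\rm op}.$$

## 3. Proof of the theorem

### (i)⇒(ii)

First we show that the subspace $D=\{h\in\Gamma:\varphi h\in\Gamma\}$ is dense in $\Gamma$. Suppose that $(g,h)\in\Gamma\oplus\Gamma$ annihilates $G_\varphi$. Testing on $k=\overline{(g+\varphi h)}\,1_{\{|\varphi|\le N\}}$ for every $N$ gives $\varphi h=-g$, so $h\in D$. Hence, if $T\in\mathcal B$ annihilates $D$, then $(0,T)$ annihilates all such pairs and so lies in the weak\* closure of $G_\varphi$. By (i), $T=0$. Thus $D$ is dense.

Choose $h_n\in D$ with $h_1=0$ and $\sum_n\|1-h_n\|_\Gamma<\infty$. Factorise as in (1):
$$1-h_n=a_n\cdot b_n,\qquad \varphi h_n=c_n\cdot d_n .$$
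The functions $\sum_n|a_n|^2$ and $\sum_n|b_n|^2$ are integrable, so
$$|a_n(x)|\to0\ \text{ for a.e. }x,\qquad |b_n(y)|\to0\ \text{ for a.e. }y. \tag{3}$$

Now repeat each term $(h_n,a_n,b_n,c_n,d_n)$ finitely many times and renumber, so that $\|\varphi h_n\|_\Gamma\le n$ for all $n$. This is possible because $h_1=0$ and each later term can be postponed as long as we like. Repetition preserves (3).

Define
$$
\begin{aligned}
a(x)&=\bigoplus_{n\ge1}a_1(x)\otimes\cdots\otimes a_{n-1}(x)\otimes c_n(x),\\
b(y)&=\bigoplus_{n\ge1}b_1(y)\otimes\cdots\otimes b_{n-1}(y)\otimes d_n(y).
\end{aligned}
\tag{4}
$$
Since $\int\sum_n2^{-n}|c_n|^2\,d\mu\le\sum_n n2^{-n}<\infty$, we have $|c_n(x)|^2=O(2^n)$ for almost every fixed $x$. By (3), we also have $|a_1(x)|^2\cdots|a_{n-1}(x)|^2=O(4^{-n})$ for almost every fixed $x$. Hence $a(x)$ belongs to $\bigoplus_n(\ell^2)^{\otimes n}$ for almost every $x$, and likewise $b(y)$ for almost every $y$.

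Identify this Hilbert space with $\ell^2$ by enumerating its standard basis, and set $a$ and $b$ equal to zero on the exceptional null sets. Both maps are measurable. Almost everywhere,
$$
a\cdot b=\sum_{n\ge1}(1-h_1)\cdots(1-h_{n-1})\,h_n\varphi
=\Big(1-\lim_{n\to\infty}\prod_{j=1}^n(1-h_j)\Big)\varphi=\varphi ,
$$
because the sum telescopes and $1-h_n\to0$ by (3).

### (ii)⇒(iii)

Take $s=1$.

### (iii)⇒(iv)

Write $s=a\cdot b$ and $t=c\cdot d$, and fix a countable dense set $Q\subseteq\ell^2$. For $N\in\mathbb N$, $u,v\in Q$ and rational $\delta>0$ such that
$$\rho:=\delta(|u|+|v|+\delta)<|u\cdot v|,$$
put
$$A=\{x:|a(x)-u|<\delta,\ |c(x)|\le N\},\qquad B=\{y:|b(y)-v|<\delta,\ |d(y)|\le N\}.$$

These countably many rectangles $A\times B$ cover $\{s\ne0\}$. To see this, given $(x,y)$ with $s(x,y)\neq 0$, take $N$ large and $u,v\in Q$ within $\delta$ of $a(x),b(y)$. As $\delta\to0$ we have $\rho\to0$ and $|u\cdot v|\to|s(x,y)|>0$.

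Fix one such rectangle. Put $\lambda=u\cdot v$ and
$$r=s-\lambda=(a-u)\cdot b+u\cdot(b-v).$$
Then $\lambda\varphi=t-r\varphi$ almost everywhere. On $A\times B$ we have $|t|\le N^2$ and $|r|\le\rho$, so $|\varphi|\le C:=N^2/(|\lambda|-\rho)$ almost everywhere there.

If $k\in L^2$ vanishes off $A\times B$, it follows that $\varphi k\in L^2$. Applying (2) to $t$ and to the two terms of $r$ gives
$$|\lambda|\,\|\varphi k\|_{\rm op}\le N^2\|k\|_{\rm op}+\rho\,\|\varphi k\|_{\rm op}.$$
Thus $\|\varphi k\|_{\rm op}\le C\|k\|_{\rm op}$, and $\varphi$ is a Schur multiplier on $A\times B$.

### (iv)⇒(i)

Let $(I_{k_i},I_{\varphi k_i})$ be a net in $G_\varphi$ converging weak\* to $(0,T)$. Write $P_E$ for multiplication by $1_E$, and say that $T$ *vanishes on* $A\times B$ if $P_BTP_A=0$.

Suppose that $\varphi$ is a Schur multiplier on $A\times B$. For unit vectors $\xi\in L^2(A)$ and $\eta\in L^2(B)$,
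$$|(I_{\varphi k}\xi,\eta)|\le C\|P_BI_kP_A\|\le C\|I_k\|.$$
So $I_k\mapsto(I_{\varphi k}\xi,\eta)$ extends to a bounded functional on the compact operators. It is therefore given by an element of $\Gamma$, and tends to $0$ along our net. Hence $T$ vanishes on $A\times B$.

The operator $T$ also vanishes on every rectangle with a null side. So, by (iv), it vanishes on each of a sequence of rectangles $A_n\times B_n$, $n\geq1$, that cover *every* point of $X\times Y$.

Suppose that $T\ne0$. Starting from $K_0\times L_0=X\times Y$, we construct decreasing rectangles $K_n\times L_n$ on which $T$ does not vanish. Given $K=K_{n-1}$ and $L=L_{n-1}$, the operator $T$ cannot vanish on both
$$(K\setminus A_n)\times L\qquad\text{and}\qquad K\times(L\setminus B_n),$$
since then $P_LTP_K=P_{L\cap B_n}TP_{K\cap A_n}=0$. Choose one on which it does not vanish. By inner regularity, each $P_E$ is a strong limit of projections $P_F$ with $F\subseteq E$ compact. The chosen rectangle therefore contains a compact rectangle $K_n\times L_n$ on which $T$ does not vanish.

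The sets $K_n\times L_n$, $n\ge1$, are nonempty, compact and decreasing, so they have a common point. This point lies in no $A_n\times B_n$, a contradiction. Hence $T=0$. ∎

## 4. Remarks

**1. The denominator.** Condition (iii) depends on the values of $s$ on null sets, so a representative of $s$ must be fixed. In [4], elements of $\mathcal V$ are regarded as $\omega$-continuous functions. This means that the preimage of each open set is a countable union of rectangles, up to a marginally null set.

Our pointwise function $a\cdot b$ is $\omega$-continuous, because every open subset of $\ell^2\times\ell^2$ is a countable union of products of balls. Two $\omega$-continuous representatives differ only on a marginally null set, because a null rectangle has a null side. So (iii) is exactly the condition in [4, Theorem 4.4].

It would not suffice to require $s\ne0$ almost everywhere. On $[0,1]^2$, the functions $s=x-y$ and $t=\max(x-y,0)=\int_0^1 1_{[0,x]}1_{[y,1]}$ belong to $\mathcal V$. Their quotient is the symbol of triangular truncation, which is not w\*-closable [4, Proposition 5.9].

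**2. General measure spaces.** The equivalence (i)⇔(ii) holds for all $\sigma$-finite measure spaces. The proof of (i)⇒(ii) did not use standardness. Conversely, let $\varphi=a\cdot b$. By (2) and the first part of the proof of (iv)⇒(i), $T$ vanishes on the rectangles $\{|a|\le N\}\times\{|b|\le N\}$. Letting $N\to\infty$ gives $T=0$.

**3. Sources of the ideas.** The density of $D$ is the standard criterion for closability in terms of the adjoint, and is also the starting point of [4]. The telescoping identity is the one commonly used to construct partitions of unity. The perturbation argument in (iii)⇒(iv) is modelled on the local step in Wiener's proof of his $1/f$ theorem [8]. That an operator vanishing on a countable cover by rectangles is zero is known from the theory of supports [1, 2]; it is proved directly above.
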